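\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\allowdisplaybreaks[1]

\title{Blow-up without positivity for reaction-diffusion equations with space-time fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$\partial_t^\beta V=-(-\Delta)^{\alpha/2}V+I_t^{1-\beta}\big[|V|^\eta V\big],\qquad 0<\beta<1,\quad 0<\alpha\leq2,$$
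with no assumption on the sign of $V$. On a bounded domain, we prove that every non-zero solution blows up in finite time if and only if $0<\eta\leq 1/\beta-1$. The blow-up statement holds for decaying data on an arbitrary open set, including $\R^d$, for all such $\eta$ outside an explicit interval. That interval plays no role below the Sobolev exponent. The threshold $1/\beta-1$ cannot be raised in $\R^d$ when $d\geq2$. These results have no counterpart for $\beta=1$, where non-zero global solutions exist for every $\eta>0$. The proof uses a gradient structure carried by the moments of the past of the solution. It needs no comparison principle, and it applies to systems and to any self-adjoint operator with a spectral gap.
\end{abstract}

\section{Introduction and main results}
Fujita \cite{Fujita} discovered that the equation
\begin{equation}\label{classical}
\partial_tu=\Delta u+|u|^\eta u,\qquad x\in\R^d,
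\end{equation}
has no positive global solution when $0<\eta<2/d$, and has many when $\eta>2/d$. The value $\eta=2/d$ belongs to the blow-up range \cite{Haya,KST}. The book \cite{QS} describes the large theory that followed.

Positivity is essential in Fujita's theorem. Throughout the range $0<\eta\leq2/d$, equation \eqref{classical} has rapidly decaying global solutions which change sign \cite{Weissler,EK}. Blow-up theorems for sign-changing data therefore carry extra hypotheses, such as negative energy \cite{Levine,Kavian}, a bound on the number of sign changes \cite{MY}, or small amplitude and non-zero mean \cite{Dickstein}. In this paper we show that a fractional time derivative can remove the need for any such hypothesis.

Let $\beta\in(0,1)$, $\alpha\in(0,2]$ and $f(v)=|v|^\eta v$. We consider
\begin{equation}\label{main}
\partial_t^\beta V=-AV+I_t^{1-\beta}[f(V)],\qquad V(0)=V_0,
\end{equation}
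where $\partial_t^\beta$ is the Caputo derivative, $I_t^\gamma v=\frac1{\Gamma(\gamma)}\int_0^t(t-\tau)^{\gamma-1}v(\tau)\,\d\tau$, and the model operator is $A=(-\Delta)^{\alpha/2}$. Asogwa, Foondun, Mijena and Nane \cite{AFMN} studied non-negative solutions of \eqref{main}. They proved blow-up in $\R^d$ for $\eta\leq\alpha/\beta d$. They also found that, unlike in the classical case, blow-up persists in a ball when $\eta<1/\beta-1$, and they did not pursue the dichotomy there. For the Laplacian on a bounded domain, the threshold for non-negative data is in the work of Zhang and Li \cite{ZL}. Exponents produced by memory rather than by scaling go back to Cazenave, Dickstein and Weissler \cite{CDW}; see \cite{CQW,FM} for recent work on related fractional equations. The Fujita-type theorems in these papers rely on sign conditions.

Our results can be described as follows.
\begin{itemize}
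\item On a bounded domain, the only global solution of \eqref{main} is zero precisely when $\eta\leq1/\beta-1$. The data may have any sign, size and shape.
\item In $\R^d$ with $d\geq2$ and $\beta>(d-\alpha)/(d+\alpha)$, the same dichotomy holds for decaying data. The critical parameter $1/\beta-1$ depends on neither $d$ nor $\alpha$.
\end{itemize}

We work with integral solutions in a general setting. Let $X$ be a $\sigma$-finite measure space and let $H=L^2(X;\R^n)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $A$ be a non-negative self-adjoint operator on $H$. Put $G(t)=E_\beta(-t^\beta A)$, where $E_\beta$ is the Mittag-Leffler function. A \emph{global solution} of \eqref{main} is a function $V\in C([0,\infty);H)$ such that $f(V)\in L^2(0,T;H)$ for every $T$ and
\begin{equation}\label{mild}
V(t)=G(t)V_0+\int_0^tG(t-\tau)f(V(\tau))\,\d\tau .
\end{equation}

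For an open set $\Omega\subset\R^d$, let $A_\Omega$ be the Dirichlet fractional Laplacian. It is defined by the form $\|(-\Delta)^{\alpha/4}v\|_{L^2(\R^d)}^2$ on the closure of $C_c^\infty(\Omega)$ in $H^{\alpha/2}(\R^d)$. For this operator $G(t)$ is a contraction on every $L^r$; see \eqref{subord} below. By the usual fixed point argument, each $V_0\in L^2\cap L^\infty$ then gives a unique maximal solution, continuous in $L^2$ and bounded on compact time intervals. Either it is global, or its $L^\infty$ norm becomes unbounded in finite time. In the second case we say that it \emph{blows up}.

\begin{theorem}\label{thm-gap}
Let $\beta\in(0,1)$ and $0<\eta\leq1/\beta-1$. Suppose that $X$ has finite measure, or that $A\geq\lambda_1$ for some $\lambda_1>0$. Then the only global solution of \eqref{main} is $V\equiv0$. In particular, if $A=A_\Omega$ with $\Omega$ bounded, then the solution blows up for every non-zero $V_0\in L^\infty(\Omega)$.
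\end{theorem}

The theorem covers Neumann and periodic conditions, and the Laplacian on hyperbolic space. It also covers operators with no maximum principle, such as $\Delta^2$ or the Lam\'e system on a bounded domain.

To see what has to be proved, suppose that $A\geq\lambda_1>0$. For large $t$ one expects
$$V(t)\approx\frac{t^{-\beta}}{\Gamma(1-\beta)}A^{-1}\Big(V_0+\int_0^tf(V)\,\d\tau\Big).$$
For a positive solution the bracket stays away from zero. The source then decays no faster than $t^{-\beta(1+\eta)}$, which is not integrable. For a sign-changing solution, the accumulated source might cancel $V_0$, and then $V$ would decay faster. Theorem \ref{thm-gap} shows that this never happens.

Our second result needs neither finite measure nor a spectral gap.

\begin{theorem}\label{thm-open}
Let $A=A_\Omega$, where $\Omega\subset\R^d$ is any open set, possibly $\R^d$. Suppose that $0<\eta\leq1/\beta-1$ and
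\begin{equation}\label{window}
\eta\notin\Big[\frac{2\alpha}{\beta(d+\alpha)},\ \frac{2\alpha}{\beta d}\Big].
\end{equation}
Then the solution blows up for every non-zero $V_0\in L^1\cap L^\infty$ with $|x|^{\alpha/2}V_0\in L^2$.
\end{theorem}

Since $\beta\eta\leq1-\beta$, we have
$$\beta\eta(d+\alpha)\leq\min\big\{(1-\beta)(d+\alpha),\ 2\alpha(1-\beta)+\beta\eta(d-\alpha)\big\}.$$
So \eqref{window} is automatic if $\beta>(d-\alpha)/(d+\alpha)$. It is also automatic in the Sobolev subcritical range $\eta(d-\alpha)<2\alpha$. For given $\alpha$, $\beta$ and $\eta$, it excludes at most three dimensions. We do not know whether it can be dropped.

The next theorem shows that $1/\beta-1$ is the correct threshold. Part (a) is routine (compare \cite{ZL}) and is included for completeness.

\begin{theorem}\label{thm-global}
Let $A=A_\Omega$ and $\eta>1/\beta-1$.
\begin{itemize}
\item[(a)] If $\Omega$ is bounded, then all data which are small enough in $L^\infty$ give global solutions.
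\item[(b)] If $\Omega=\R^d$ and $d\geq2$, then there are non-zero $V_0\in C_c^\infty(\R^d)$ which give global solutions.
\end{itemize}
\end{theorem}

We do not settle (b) for $d=1$. Note also that a non-negative solution in $\R^d$ dominates the Dirichlet solution in any ball, and so blows up whenever $\eta\leq1/\beta-1$. The existence statement in Theorem 1.2 of the arXiv version of \cite{AFMN} therefore needs the additional hypothesis $\eta>1/\beta-1$.

The proofs use the moments of the past of $V$ as state variables. Adding state variables to an equation with memory is a classical device \cite{Dafermos,FGP}, and moment expansions of fractional derivatives appear in \cite{AS}. We show that in these variables, and in logarithmic time, \eqref{main} has an energy similar to the one Kavian \cite{Kavian} used for \eqref{classical}. A quantitative form of Levine's concavity method \cite{Levine} then forces the state of a global solution to tend to zero. The state also starts from zero, and a further multiplier shows that it cannot leave zero and return. On unbounded sets we localise the energy, in the spirit of \cite{GMS}.

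The paper is arranged as follows. Section \ref{sec-est} introduces the state variables and proves the basic estimates. Theorems \ref{thm-gap}, \ref{thm-open} and \ref{thm-global} are proved in Sections \ref{sec-gap}, \ref{sec-open} and \ref{sec-global}. Throughout,
$$p=1+\eta,\qquad q=2+\eta,\qquad\delta=1-\beta,\qquad t=e^s .$$
A prime denotes $\d/\d t$ and a dot denotes $\d/\d s=t\,\d/\d t$. The constants implied by $\lesssim$ may depend on the parameters and on the solution, but not on time or on the radius $\rho$ in Section \ref{sec-open}.

\section{Some estimates}\label{sec-est}
We start with the linear problem
\begin{equation}\label{linear}
V(t)=G(t)V_0+\int_0^tG(t-\tau)g(\tau)\,\d\tau .
\end{equation}
We call $g$ \emph{admissible} if, for all $T$,
$$K(T):=\|V_0\|+\int_0^T\|g\|\,\d t+\Big(\int_0^Tt\|g\|^2\,\d t\Big)^{1/2}<\infty .$$
Since $\|G(t)\|\leq1$, we have $\|V(t)\|\leq\|V_0\|+\int_0^t\|g\|\,\d\tau$. Moreover, $V$ is the unique continuous function for which $U:=I_t^\beta V$ takes values in $\Dom(A)$ and
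\begin{equation}\label{integrated}
V+AU=V_0+\int_0^tg\,\d\tau .
\end{equation}
For bounded $A$, this is the Volterra equation solved by the Mittag-Leffler function. The general case follows by applying the spectral projections $P_\lambda=\mathbf 1_{[0,\lambda]}(A)$ and using that $A$ is closed.

Define $b_k$ and $c_k$ by
$$\frac{(1-z)^{-\beta}}{\Gamma(1-\beta)}=\sum_{k\geq0}b_kz^k,\qquad\frac{(1-z)^{1-\beta}}{\Gamma(2-\beta)}=\sum_{k\geq0}c_kz^k .$$
Then $b_k>0$ and $b_k$ is of order $k^{\beta-1}$. For $k\geq1$ we have $kb_k=(k-\delta)b_{k-1}$ and $kc_k=-b_{k-1}$. In particular $|c_k|\lesssim b_k$. Integrating the first series over $(0,1)$ gives
\begin{equation}\label{sumrule}
\sum_{k\geq1}\frac{b_k}{k-\delta}=\sum_{k\geq1}\frac{b_{k-1}}k=\frac{b_0}\delta .
\end{equation}

The state variables are
$$\xi=t^{\beta/2}V,\qquad y_0=A^{1/2}U,\qquad y_k=y_0-kt^{-k}\int_0^t\tau^{k-1}y_0\,\d\tau\quad(k\geq1).$$
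For regular solutions, $y_k=A^{1/2}\int_0^t(\tau/t)^kU'(\tau)\,\d\tau$. Differentiation gives
\begin{equation}\label{modes}
\dot y_k+ky_k=\dot y_0 .
\end{equation}
We regard $\by=(\xi,y_0,y_1,\dots)$ as a vector in the Hilbert space $\bH$ with norm $\|\by\|^2=\|\xi\|^2+\sum b_k\|y_k\|^2$. As functions of $s$, we set
$$N=\|\by\|^2,\qquad D=\|\dot\by\|^2,\qquad Q=\sum_{k\geq1}kb_k\|y_k\|^2,\qquad B=\|\xi\|^2 .$$
We also write $\gamma=t^{1+\beta/2}g$ and $\zeta=t^{\beta/2-1}\int_0^tV\,\d\tau$. Thus
\begin{equation}\label{zeta}
\dot\zeta=\xi-(1-\tfrac\beta2)\zeta,\qquad\zeta(s)=\int_{-\infty}^se^{-(1-\beta/2)(s-\sigma)}\xi(\sigma)\,\d\sigma .
\end{equation}

\begin{lemma}\label{lem-linear}
Let $g$ be admissible. Then $\by\in W^{1,2}((-\infty,S);\bH)$ for every $S$, the function $Q$ is locally absolutely continuous, and
\begin{align}
\tfrac12\dot N+Q-\tfrac\beta2B&=\langle\gamma,\xi\rangle,\label{L1}\\
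\tfrac12\dot Q+D-\tfrac{\beta^2}4B&=\langle\gamma,\dot\xi+\tfrac\beta2\xi\rangle .\label{L2}
\end{align}
Furthermore, with $C$ depending only on $\beta$,
\begin{align}
\frac\beta{2-\beta}\int_{-\infty}^SB\,\d s&\leq C\big(N(S)+\|\zeta(S)\|^2\big)-\int_{-\infty}^S\langle\gamma,\zeta\rangle\,\d s,\label{L3}\\
N(S)+Q(S)+\int_{-\infty}^S(N+D)\,\d s&\leq Ce^{\beta S}K(e^S)^2,\label{apriori}\\
\|t^\beta A^{1/2}V-b_0y_0\|^2&\leq CQ.\label{trace}
\end{align}
\end{lemma}

\begin{proof}
Assume first that $V_0\in P_\lambda H$ and $g\in C_c^\infty((0,\infty);P_\lambda H)$. Then $U$ is smooth for $t>0$. Near $t=0$ it is a power series in $t^\beta$ with no constant term. Since $y_k(s)=\int_{-\infty}^se^{-k(s-\sigma)}\dot y_0(\sigma)\,\d\sigma$, we have $\|y_k\|+\|\dot y_k\|\leq C_Se^{\beta s}/(k+1)$ for $s\leq S$. This justifies the termwise operations below.

We have $V=I_t^{\delta}U'$ and $\int_0^tV\,\d\tau=I_t^{1+\delta}U'$. Expanding the two kernels in powers of $\tau/t$ gives
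\begin{equation}\label{expansion}
t^{\beta/2}A^{1/2}\xi=\sum b_ky_k,\qquad t^{\beta/2}A^{1/2}\zeta=\sum c_ky_k .
\end{equation}
The first identity, the Cauchy--Schwarz inequality and $\sum_{k\geq1}b_k/k<\infty$ give \eqref{trace}. Differentiating the same identity gives $t^{\beta/2}A^{1/2}(\dot\xi+\frac\beta2\xi)=\sum b_k\dot y_k$.

The derivative of \eqref{integrated} can be written as
\begin{equation}\label{eqs}
t^{\beta/2}A^{1/2}\dot y_0+\dot\xi-\tfrac\beta2\xi=\gamma .
\end{equation}
Pair \eqref{eqs} with $\xi$. By \eqref{modes} and \eqref{expansion}, the first term contributes $\sum b_k\langle\dot y_k+ky_k,y_k\rangle$, and we obtain \eqref{L1}. Pair it instead with $\dot\xi+\frac\beta2\xi$. The first term now contributes $\sum b_k\langle\dot y_k+ky_k,\dot y_k\rangle$, and we obtain \eqref{L2}.

Next pair \eqref{eqs} with $\zeta$. Using \eqref{zeta} and $kc_k=-b_{k-1}$, we find
$$\frac{\d}{\d s}\Big(\langle\xi,\zeta\rangle+\frac12\sum c_k\|y_k\|^2\Big)-\sum_{k\geq1}b_{k-1}\|y_k\|^2-B+\delta\langle\xi,\zeta\rangle=\langle\gamma,\zeta\rangle .$$
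By \eqref{zeta} and Young's convolution inequality,
$$\int_{-\infty}^S\langle\xi,\zeta\rangle\,\d s\leq\frac2{2-\beta}\int_{-\infty}^SB\,\d s .$$
Since $1-\frac{2\delta}{2-\beta}=\frac\beta{2-\beta}$, integration yields \eqref{L3}.

Finally,
$$\int_{-\infty}^S(B+\|\gamma\|^2)\,\d s\leq Ce^{\beta S}K(e^S)^2 .$$
Integrating \eqref{L1} and \eqref{L2} from $-\infty$ therefore bounds $N(S)+Q(S)+\int_{-\infty}^SD\,\d s$ by the right side of \eqref{apriori}. The bound on $\int_{-\infty}^S N\,\d s$ follows from the pointwise bound on $N$.

The data considered so far are dense for the seminorms $K(T)$, and the problem is linear. Apply \eqref{apriori} to differences of approximating solutions. It shows that $\by$ converges in $W^{1,2}((-\infty,S);\bH)$ and that $Q$ converges uniformly on $(-\infty,S]$. The limit is the state of $V$, because $V$, $U$ and $AU$ converge locally uniformly in $t$. All the assertions pass to the limit, with \eqref{L1} and \eqref{L2} taken in integrated form.
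\end{proof}

The next lemma is a spectral gap inequality for the state variables. It holds whatever the spectrum of $A$ is.

\begin{lemma}\label{lem-hardy}
We have $\delta Q\leq D$ almost everywhere.
\end{lemma}

\begin{proof}
For $k\geq1$, \eqref{modes} and the convexity of $\|\cdot\|^2$ give
$$\delta k\|y_k\|^2=\frac\delta k\|\dot y_0-\dot y_k\|^2\leq\|\dot y_k\|^2+\frac\delta{k-\delta}\|\dot y_0\|^2 .$$
Multiply by $b_k$, sum, and use \eqref{sumrule}.
\end{proof}

We need the concavity method in a form which allows a forcing term. Fix $\ell>\max\{2,q/(q-2)\}$.

\begin{lemma}\label{lem-levine}
Let $L=s_1-s_0\geq1$. Let $\bz\in W^{1,2}((s_0,s_1);\bH)$, let $F$ be absolutely continuous on $[s_0,s_1]$, and let $0\leq h\in L^2(s_0,s_1)$. Suppose that
$$-qF\leq\langle\bz,\dot\bz\rangle+h\|\bz\|,\qquad\dot F\leq-\|\dot\bz\|^2+h(\|\dot\bz\|+\|\bz\|).$$
Then, with $c,C>0$ depending only on $q$ and $\ell$,
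$$c\int_{s_0}^{s_1-1}(\|\bz\|^2+\|\dot\bz\|^2)\,\d s\leq L^\ell F(s_0)+\frac\ell{2q}L^{\ell-1}\|\bz(s_0)\|^2+CL^{\ell+2}\int_{s_0}^{s_1}h^2\,\d s .$$
\end{lemma}

\begin{proof}
Put $r=s_1-s$, $u=r\|\dot\bz\|$, $v=\|\bz\|$ and $J=r^\ell F+\frac\ell{2q}r^{\ell-1}v^2$. The hypotheses give
$$\dot J\leq r^{\ell-2}\Big[-u^2+\frac{2\ell}quv-\frac{\ell(\ell-1)}{2q}v^2+h\Big(ru+r^2v+\frac\ell qrv\Big)\Big].$$
The quadratic form in $(u,v)$ is negative definite, because $2\ell<q(\ell-1)$. Hence $\dot J\leq-cr^{\ell-2}(u^2+v^2)+CL^{\ell+2}h^2$. Integrate and use $J(s_1)=0$.
\end{proof}

The last estimate of this section limits how far $f(V)$ can point against the time average of $V$.

\begin{lemma}\label{lem-average}
Let $V\in L^q((0,T)\times X)$ and $u(t)=t^{-1}\int_0^tV\,\d\tau$. Then
$$-\int_0^Tt^\beta\langle f(V),u\rangle\,\d t\leq\frac\eta q\int_0^Tt^\beta\|V\|_{L^q}^q\,\d t .$$
\end{lemma}

\begin{proof}
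For $x\geq0$ we have $\sinh(\eta x)\leq\frac\eta q\sinh(qx)$. By homogeneity, this says that $|a^pb-ab^p|\leq\frac\eta q|a^q-b^q|$ for $a,b\geq0$. Consequently
\begin{equation}\label{swap}
f(V)\cdot u\geq f(u)\cdot V-\frac\eta q\big(|u|^q+|V|^q\big).
\end{equation}
By Jensen's inequality, $t|u|^q\leq\int_0^t|V|^q\,\d\tau$. So $t^\beta|u|^q$ is integrable, and $t^{1+\beta}|u|^q\to0$ as $t\to0$. Since $tu'=V-u$,
$$\frac1q\big(t^{1+\beta}|u|^q\big)'=t^\beta\Big(f(u)\cdot V-\frac{\eta+\delta}q|u|^q\Big).$$
It follows that $\int_0^Tt^\beta f(u)\cdot V\,\d t\geq\frac\eta q\int_0^Tt^\beta|u|^q\,\d t$. Combine this with \eqref{swap} and integrate over $X$.
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}\label{sec-gap}
In this section and the next we assume that $\eta\leq1/\beta-1$, that is, $\beta p\leq1$. The first proposition allows a coefficient and a forcing term, which will be needed in Section \ref{sec-open}.

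\begin{proposition}\label{prop-energy}
Let $V$ solve \eqref{linear} on $[0,\infty)$ with $g=\omega f(V)+g_1$. Here $\omega=\omega(x)\geq0$ is measurable, $\omega f(V)\in L^2(0,T;H)$ for all $T$, and $g_1$ is admissible. Put
$$\Psi=t^{1+\beta}\int_X\omega|V|^q,\qquad\cE=\frac Q2-\frac\Psi q,\qquad\gamma_1=t^{1+\beta/2}g_1 .$$
Then
\begin{align}
\tfrac12\dot N&=\Psi-Q+\tfrac\beta2B+\langle\gamma_1,\xi\rangle,\label{I1}\\
\dot\cE&=-D+\tfrac{\beta^2}4B-\tfrac{1-\beta p}q\Psi+\langle\gamma_1,\dot\xi+\tfrac\beta2\xi\rangle .\label{I2}
\end{align}
Moreover, for $S\geq1$ and with $C$ depending only on $\beta$, $\eta$ and $\ell$,
\begin{equation}\label{L2bound}
\int_0^S\|V\|^2\,\d s\leq CS^{\ell+2}\Big(N(0)+Q(0)+\int_0^{S+1}\|tg_1\|^2\,\d s\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-linear}, $V\in W^{1,2}_{\rm loc}((0,\infty);H)$. Apply the chain rule at almost every $x$ and use Fubini's theorem. We find that $\Psi$ is locally absolutely continuous and that
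$$t^{1+\beta}\langle\omega f(V),\dot V+\beta V\rangle=\tfrac1q\dot\Psi-\tfrac{1-\beta p}q\Psi .$$
So \eqref{I1} and \eqref{I2} follow from \eqref{L1} and \eqref{L2}.

Now let $\bz=e^{-\beta s/2}\by$ and $F=e^{-\beta s}(\cE+\frac\beta4N)$. Then $e^{\beta s}\|\dot\bz\|^2=D-\frac\beta2\dot N+\frac{\beta^2}4N$. Using \eqref{I1} and \eqref{I2}, we compute
\begin{align*}
e^{\beta s}\big(\dot F+\|\dot\bz\|^2\big)&=\dot\cE+D-\tfrac\beta4\dot N-\beta\cE=-\big(\tfrac1q-\tfrac\beta2\big)\Psi+\langle\gamma_1,\dot\xi\rangle,\\
e^{\beta s}\big(\langle\bz,\dot\bz\rangle+qF\big)&=\tfrac\eta2Q+\tfrac\beta2B+\tfrac{\beta\eta}4N+\langle\gamma_1,\xi\rangle .
\end{align*}
Since $\beta q\leq1+\beta<2$, Lemma \ref{lem-levine} applies on $[0,S+1]$ with $h=\|tg_1\|$. We have $\|V\|\leq\|\bz\|$ and $F(0)\leq Q(0)+N(0)$, so \eqref{L2bound} follows.
\end{proof}

From now on $V$ is a global solution of \eqref{main}, so that $\omega=1$ and $g_1=0$. By \eqref{I1}, \eqref{I2} and Lemma \ref{lem-hardy},
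\begin{equation}\label{basic}
-q\cE\leq\tfrac12\dot N,\qquad\dot\cE\leq-D+\tfrac{\beta^2}4B,\qquad Q+\Psi\leq\sqrt{ND}+\tfrac2\delta D .
\end{equation}
Set
$$Y(S)=1+\int_{-\infty}^S(N+D)\,\d s .$$
Since $B\leq N$, Lemma \ref{lem-levine} applies with $\bz=\by$, $F=\cE$ and $h=\sqrt B$. It gives
\begin{equation}\label{YB}
Y(S)\lesssim S^{\ell+2}\Big(1+\int_0^{S+1}B\,\d s\Big),\qquad S\geq1 .
\end{equation}
As $B=e^{\beta s}\|V\|^2$, we conclude from \eqref{L2bound} that, for every $\varepsilon>0$,
\begin{equation}\label{Ycrude}
Y(S)\lesssim e^{(\beta+\varepsilon)S},\qquad S\geq1 .
\end{equation}

The geometry of the problem enters only through the following two properties.
\begin{itemize}
\item[(P1)] There is $\kappa>0$ such that $\int_{S-1}^SB\,\d s\lesssim e^{-\kappa S}Y(S+1)$ for $S\geq1$.
\item[(P2)] If $w_j\in\Dom(A^{1/2})$, $w_j\to0$ in $L^q$, and $A^{1/2}w_j$ converges in $H$, then its limit is zero.
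\end{itemize}

\begin{proposition}\label{prop-decay}
Assume {\rm(P1)} and {\rm(P2)}. Then $B$, $D$, $Q$ and $\Psi$ are integrable on $\R$, and $N(s)\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
Integrability near $-\infty$ follows from \eqref{apriori} and \eqref{basic}.

Suppose that $Y(S)\lesssim e^{\mu S}$ for $S\geq1$. Then (P1) and \eqref{YB} give $Y(S)\lesssim S^{\ell+3}e^{(\mu-\kappa)_+S}$. So $\mu$ can be replaced by $\max\{\mu-\kappa/2,\kappa/2\}$. Starting from \eqref{Ycrude}, we reach $\mu=\kappa/2$ in finitely many steps. By (P1) again,
$$b(s):=\int_s^\infty B\,\d\sigma\lesssim e^{-\kappa s/2},\qquad s\geq0 .$$

The function $F=\cE+b$ satisfies $\dot F\leq-D$ and $-qF\leq\frac12\dot N$. Apply Lemma \ref{lem-levine} with $h=0$, divide by $L^\ell$, and let $s_1\to\infty$. We obtain $F\geq0$ everywhere. Lemma \ref{lem-hardy} gives $\frac12D\geq\delta\cE=\delta(F-b)$. With $\nu=\min\{\delta,\kappa/4\}$, it follows that
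$$\dot F+\nu F+\tfrac12D\leq\delta b\lesssim e^{-2\nu s},\qquad s\geq0 .$$
Hence $\int_0^\infty e^{\nu s}D\,\d s<\infty$. In particular $\|\dot\by\|$ is integrable on $(0,\infty)$, so $\by$ converges in $\bH$ as $s\to\infty$. By \eqref{basic}, $Q$ and $\Psi$ are integrable.

Since $B$ and $Q$ are integrable, the limits of $\xi$ and of $y_k$, $k\geq1$, are zero. It remains to consider $y_0$. Choose $s_j\to\infty$ with $Q(s_j)+\Psi(s_j)\to0$. Put $t_j=e^{s_j}$ and $w_j=t_j^\beta V(t_j)$. Then
$$\|w_j\|_{L^q}^q=t_j^{\beta p-1}\Psi(s_j)\to0,$$
because $\beta p\leq1$. By \eqref{trace}, $A^{1/2}w_j\to b_0\lim y_0$. So (P2) gives $\lim y_0=0$.
\end{proof}

We now show that a state which tends to zero at both ends is identically zero.

\begin{proposition}\label{prop-rigid}
Assume {\rm(P1)} and {\rm(P2)}. Then $V\equiv0$.
\end{proposition}

\begin{proof}
All integrals below are over $\R$, with respect to $s$. By \eqref{apriori} and Proposition \ref{prop-decay}, $N\to0$ as $s\to\pm\infty$. So \eqref{I1} gives
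$$\int\Psi\leq\int Q .$$
Since $Q$ and $\Psi$ are integrable, $\cE$ tends to zero along sequences going to $-\infty$ and to $+\infty$. So \eqref{basic} gives
$$\int D\leq\frac{\beta^2}4\int B .$$
Since $B$ is integrable, \eqref{zeta} shows that $\zeta(s)\to0$ as $s\to\infty$. In the notation of Lemma \ref{lem-average}, $\langle\gamma,\zeta\rangle\,\d s=t^\beta\langle f(V),u\rangle\,\d t$. So that lemma and \eqref{L3} give
$$\int B\leq\frac{2-\beta}\beta\,\frac\eta q\int\Psi .$$
Combine these three inequalities with Lemma \ref{lem-hardy}. Using $\beta\eta\leq\delta$ and $2-\beta<q$, we obtain
$$\delta\int\Psi\leq\delta\int Q\leq\int D\leq\frac{\beta^2}4\int B\leq\frac{\beta\eta(2-\beta)}{4q}\int\Psi\leq\frac\delta4\int\Psi .$$
The integrals are finite, so $\Psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
It is enough to verify (P1) and (P2). Suppose first that $A\geq\lambda_1>0$. By \eqref{trace} and Lemma \ref{lem-hardy},
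$$B\leq\lambda_1^{-1}t^{-\beta}\|t^\beta A^{1/2}V\|^2\lesssim e^{-\beta s}(N+D),$$
which gives (P1). In (P2), the sequence $w_j$ converges in $H$, and its limit must be zero. The claim follows because $A^{1/2}$ is closed.

Suppose next that $X$ has finite measure. Since $(1+\beta)/q\geq\beta$, H\"older's inequality and \eqref{basic} give, for $s\geq0$,
$$B\lesssim t^\beta\big(t^{-1-\beta}\Psi\big)^{2/q}\lesssim e^{-\beta s}(1+N+D).$$
This is (P1). In (P2) we have $w_j\to0$ in $H$, and we conclude as before.
\end{proof}

\section{Proof of Theorem \ref{thm-open}}\label{proof-open}\label{sec-open}
Let $A=A_\Omega$. Let $V$ be a global solution, bounded on compact time intervals, whose initial value is as in Theorem \ref{thm-open}. Functions on $\Omega$ are extended by zero.

Fix a smooth function $\psi_1:\R^d\to[0,1]$ which vanishes for $|x|\leq1$ and equals one for $|x|\geq2$. For $\rho\geq1$, put $\psi(x)=\psi_1(x/\rho)$.

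\begin{lemma}\label{lem-comm}
Multiplication by $\psi$ preserves $\Dom(A)$. The commutator $\cC=A\psi-\psi A$ extends to $\Dom(A^{1/2})$ and satisfies
$$\|\cC v\|^2\lesssim\rho^{-\alpha}\|A^{1/2}v\|^2+\rho^{-2\alpha}\|v\|^2 .$$
\end{lemma}

\begin{proof}
For $\alpha=2$, set $\cC v=-2\nabla\psi\cdot\nabla v-v\Delta\psi$. For $\alpha<2$ and $x\in\Omega$, set
$$\cC v(x)=v(x)(-\Delta)^{\alpha/2}\psi(x)-c_{d,\alpha}\int_{\R^d}\frac{(\psi(x)-\psi(y))(v(x)-v(y))}{|x-y|^{d+\alpha}}\,\d y,$$
where $c_{d,\alpha}$ is the constant in the singular integral for $(-\Delta)^{\alpha/2}$. By scaling,
$$|(-\Delta)^{\alpha/2}\psi(x)|+\int_{\R^d}\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{d+\alpha}}\,\d y\lesssim\rho^{-\alpha}.$$
The estimate then follows from the Cauchy--Schwarz inequality. It is immediate for $\alpha=2$.

Multiplication by $\psi$ preserves the form domain, and the product rule gives
$$\langle A^{1/2}(\psi v),A^{1/2}\varphi\rangle=\langle A^{1/2}v,A^{1/2}(\psi\varphi)\rangle+\langle\cC v,\varphi\rangle$$
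for $v,\varphi\in C_c^\infty(\Omega)$. By density this holds on $\Dom(A^{1/2})$, which proves the remaining claims.
\end{proof}

The next estimate says that little of the solution lies beyond the diffusive scale $t^{\beta/\alpha}$.

\begin{proposition}\label{prop-ext}
If $S\geq1$ and $\rho^\alpha\geq e^{\beta S}$, then
$$\int_0^S\|\psi V\|^2\,\d s\lesssim S^{\ell+2}\rho^{-\alpha}Y(S+1).$$
\end{proposition}

\begin{proof}
The definition of $U$ can be written as
$$e^{-\beta s/2}U=\frac1{\Gamma(\beta)}\int_0^1(1-z)^{\beta-1}z^{-\beta/2}\,\xi(s+\log z)\,\d z .$$
By Minkowski's inequality, $\int_{-\infty}^\sigma e^{-\beta s}\|\dot U\|^2\,\d s\lesssim\int_{-\infty}^\sigma(N+D)\,\d s$. Also $\|A^{1/2}\dot U\|^2=\|\dot y_0\|^2\leq D/b_0$. So Lemma \ref{lem-comm} gives, for $\sigma\leq S+1$,
\begin{equation}\label{comm}
\int_{-\infty}^\sigma\|\cC\dot U\|^2\,\d s\lesssim\rho^{-\alpha}\int_{-\infty}^\sigma(N+D)\,\d s .
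\end{equation}
For $\sigma\leq0$, the right side is $\lesssim\rho^{-\alpha}e^{\beta\sigma}$ by \eqref{apriori}. Put $g_1=\cC U'$, so that $tg_1=\cC\dot U$. Applying the Cauchy--Schwarz inequality on unit intervals of $s$, we see that $g_1$ is admissible and that
\begin{equation}\label{g1}
\int_0^1\|g_1\|\,\d t+\Big(\int_0^1t\|g_1\|^2\,\d t\Big)^{1/2}\lesssim\rho^{-\alpha/2}.
\end{equation}

Multiply \eqref{integrated} by $\psi$. This shows that $\widetilde V=\psi V$ solves \eqref{linear} with initial value $\psi V_0$ and forcing
$$\psi f(V)+g_1=\omega f(\widetilde V)+g_1,\qquad\omega=\psi^{-\eta}\mathbf 1_{\{\psi>0\}} .$$
We have $\|\psi V_0\|\lesssim\rho^{-\alpha/2}$. Since $V$ is bounded for $t\leq1$, we also have $\|\psi f(V)\|\lesssim\|\widetilde V\|$ there. Gronwall's inequality and \eqref{g1} give $\|\widetilde V(t)\|\lesssim\rho^{-\alpha/2}$ for $t\leq1$. By \eqref{apriori}, the quantities $N$ and $Q$ associated with $\widetilde V$ are $\lesssim\rho^{-\alpha}$ at $s=0$. Now apply \eqref{L2bound} to $\widetilde V$ and use \eqref{comm}.
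\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-open}]
By Proposition \ref{prop-rigid}, it is enough to verify (P1) and (P2). In (P2), the sequence $(-\Delta)^{\alpha/4}w_j$ is Cauchy in $L^2(\R^d)$. It tends to zero in distributions, since $w_j\to0$ in $L^q$. Hence $\|A^{1/2}w_j\|\to0$.

For (P1), let $S\geq1$ and $S-1\leq s\leq S$. There are two cases, according to \eqref{window}.

\emph{Case 1: $\beta\eta(d+\alpha)<2\alpha$.} We can choose $\theta$ with
$$\frac\beta\alpha<\theta<\frac{2-\beta\eta}{d\eta}.$$
Put $\rho=e^{\theta S}$. H\"older's inequality on $\{|x|<2\rho\}$ gives
$$B\lesssim t^\beta\rho^{d\eta/q}\big(t^{-1-\beta}\Psi\big)^{2/q}+t^\beta\|\psi V\|^2\lesssim e^{(\beta\eta+d\eta\theta-2)S/q}(1+\Psi)+e^{\beta S}\|\psi V\|^2 .$$
By \eqref{basic} and Proposition \ref{prop-ext},
$$\int_{S-1}^SB\,\d s\lesssim\Big(e^{(\beta\eta+d\eta\theta-2)S/q}+S^{\ell+2}e^{(\beta-\alpha\theta)S}\Big)Y(S+1).$$
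Both exponents are negative, so (P1) holds.

\emph{Case 2: $\beta\eta d>2\alpha$.} Here we split in frequency. Let $\varepsilon>0$ be small and put $\lambda=e^{-(\beta-\varepsilon)S}$. By \eqref{trace} and Lemma \ref{lem-hardy},
\begin{equation}\label{high}
t^\beta\|(1-P_\lambda)V\|^2\leq\lambda^{-1}t^{-\beta}\|t^\beta A^{1/2}V\|^2\lesssim e^{-\varepsilon S}(N+D).
\end{equation}
The semigroup $e^{-rA}$ is dominated by the stable semigroup on $\R^d$. Young's inequality therefore gives
$$\|P_\lambda v\|\leq e\|e^{-A/\lambda}v\|\lesssim\lambda^{d\eta/(2\alpha q)}\|v\|_{L^{q/p}} .$$
We apply this in \eqref{mild}, noting that $\|f(V)\|_{L^{q/p}}=\|V\|_{L^q}^p$. By H\"older's inequality and \eqref{basic},
$$\int_1^t\|V\|_{L^q}^p\,\d\tau=\int_0^se^{(1-\beta p)\sigma/q}\Psi^{p/q}\,\d\sigma\lesssim S^{1/q}e^{(1-\beta p)S/q}Y(S)^{p/q}.$$
The initial value and the time interval $(0,1)$ contribute a constant. Since $2p/q=1+\eta/q$, estimate \eqref{Ycrude} gives
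$$t^\beta\|P_\lambda V\|^2\lesssim Se^{a_\varepsilon S}Y(S),$$
where
$$a_\varepsilon=\beta-\frac{(\beta-\varepsilon)d\eta}{\alpha q}+\frac{2(1-\beta p)}q+\frac{(\beta+\varepsilon)\eta}q .$$
We have $a_0=(2-\beta\eta d/\alpha)/q<0$, so $a_\varepsilon<0$ for small $\varepsilon$. Together with \eqref{high}, this proves (P1).
\end{proof}

\section{Proof of Theorem \ref{thm-global}}\label{sec-global}
We use the subordination formula
\begin{equation}\label{subord}
G(t)=\int_0^\infty e^{-rA}\,t^{-\beta}\varrho(t^{-\beta}r)\,\d r .
\end{equation}
Here $\varrho$ is the density of the inverse $\beta$-stable subordinator at time one, and it is bounded; see \cite{MNV} and \cite[Section 2]{AFMN}.

Both parts of the theorem rest on the same observation. Suppose that $G(t)$ preserves positivity and that a bounded function $\chi>0$ satisfies
\begin{equation}\label{barrier}
G(t)\chi^p\leq M(1+t)^{-\beta}\chi,\qquad t\geq0 .
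\end{equation}
Since $\beta p>1$, splitting the integral at $t/2$ gives
$$\int_0^t(1+t-\tau)^{-\beta}(1+\tau)^{-\beta p}\,\d\tau\lesssim(1+t)^{-\beta}.$$
Let $V_0\in L^2$ satisfy $|V_0|\leq\varepsilon\chi^p$, with $\varepsilon$ small. By induction, all Picard iterates for \eqref{mild} satisfy $|V|\leq2M\varepsilon(1+t)^{-\beta}\chi$. As $f$ is Lipschitz on bounded sets, the iterates converge in $L^2\cap L^\infty$ on every finite time interval. Their limit is a global solution.

\begin{proof}[Proof of Theorem \ref{thm-global}]
(a) On a bounded set, $\|e^{-rA}\|_{L^\infty\to L^\infty}$ decays exponentially. By \eqref{subord}, estimate \eqref{barrier} holds with $\chi=1$.

(b) It is enough to construct scalar solutions. Choose an integer $k$ with $(k-\alpha)\eta\geq\alpha$, and put
$$\Sigma=\{x:0<\arg(x_1+ix_2)<\pi/k\},\qquad h(x)=\operatorname{Im}(x_1+ix_2)^k .$$
Consider the functions which are odd under reflection in the walls of $\Sigma$. This class is preserved by $G(t)$ and by $f$, and we identify its members with their restrictions to $\Sigma$. On it, $e^{r\Delta}$ acts as the Dirichlet heat semigroup of $\Sigma$. By Bochner's subordination and \eqref{subord}, $G(t)$ is an average of the operators $e^{r\Delta}$. So it preserves positivity on $\Sigma$.

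For a radial function $u$ we have $\Delta(hu)=h\big(u_{rr}+\frac{d+2k-1}{r}u_r\big)$, where $r=|x|$. Hence $G(t)(hu)=h\,G_*(t)u$, where $G_*$ is the corresponding operator on radial functions in $\R^{d+2k}$.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Take $u=\langle x\rangle^{-2k}$, and let $v$ be its Riesz potential of order $\alpha$ in $\R^{d+2k}$. Since $\alpha<2k<d+2k$, the function $v$ is comparable to $\langle x\rangle^{\alpha-2k}$. By \eqref{subord}, $G_*(t)u\lesssim t^{-\beta}v$. Since $u\lesssim v$ and $v$ is excessive, we also have $G_*(t)u\lesssim v$.

Now let $\chi=h\langle x\rangle^{\alpha-2k}$ on $\Sigma$. Then $0<\chi\leq\langle x\rangle^{\alpha-k}$, and the choice of $k$ gives $\chi^p\leq hu$. Therefore \eqref{barrier} holds on $\Sigma$. Any small enough function in $C_c^\infty(\Sigma)$, extended by odd reflection, gives a global solution.
\end{proof}

\begin{thebibliography}{99}
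\bibitem{AFMN} S. A. Asogwa, M. Foondun, J. B. Mijena and E. Nane, Critical parameters for reaction-diffusion equations involving space-time fractional derivatives, arXiv:1809.07226.
\bibitem{AS} T. M. Atanackovi\'c and B. Stankovi\'c, An expansion formula for fractional derivatives and its application, Fract. Calc. Appl. Anal. 7 (2004), 365--378.
\bibitem{CDW} T. Cazenave, F. Dickstein and F. B. Weissler, An equation whose Fujita critical exponent is not given by scaling, Nonlinear Anal. 68 (2008), 862--874.
\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, A semilinear problem associated to the space-time fractional heat equation in $\R^N$, arXiv:2405.18612.
\bibitem{Dafermos} C. M. Dafermos, Asymptotic stability in viscoelasticity, Arch. Rational Mech. Anal. 37 (1970), 297--308.
\bibitem{Dickstein} F. Dickstein, Blowup stability of solutions of the nonlinear heat equation with a large life span, J. Differential Equations 223 (2006), 303--328.
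\bibitem{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, Nonlinear Anal. 11 (1987), 1103--1133.
\bibitem{FGP} M. Fabrizio, C. Giorgi and V. Pata, A new approach to equations with memory, Arch. Ration. Mech. Anal. 198 (2010), 189--232.
\bibitem{FM} A. Z. Fino and M. Majdoub, On the critical exponent for a time-space fractional reaction-diffusion equation with a slowly varying time-dependent source, arXiv:2611.24340.
\bibitem{Fujita} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
\bibitem{GMS} Y. Giga, S. Matsui and S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, Indiana Univ. Math. J. 53 (2004), 483--514.
\bibitem{Haya} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, Proc. Japan Acad. 49 (1973), 503--505.
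\bibitem{Kavian} O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 423--452.
\bibitem{KST} K. Kobayashi, T. Sirao and H. Tanaka, On the growing up problem for semilinear heat equations, J. Math. Soc. Japan 29 (1977), 407--424.
\bibitem{Levine} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+F(u)$, Arch. Rational Mech. Anal. 51 (1973), 371--386.
\bibitem{MNV} M. M. Meerschaert, E. Nane and P. Vellaisamy, Fractional Cauchy problems on bounded domains, Ann. Probab. 37 (2009), 979--1007.
\bibitem{MY} N. Mizoguchi and E. Yanagida, Critical exponents for the blow-up of solutions with sign changes in a semilinear parabolic equation, Math. Ann. 307 (1997), 663--675.
\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.
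\bibitem{Weissler} F. B. Weissler, Rapidly decaying solutions of an ordinary differential equation with applications to semilinear elliptic and parabolic partial differential equations, Arch. Rational Mech. Anal. 91 (1985), 247--266.
\bibitem{ZL} Q. Zhang and Y. Li, The critical exponents for a time fractional diffusion equation with nonlinear memory in a bounded domain, Appl. Math. Lett. 92 (2019), 1--7.
\end{thebibliography}

\end{document}
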